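\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\f}{\mathbb F}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\PG}{\mathrm{PG}}

\begin{document}

\title[Quadrangles of prime order and graphs of girth eight]{Generalized quadrangles of prime order\\ and algebraically defined graphs of girth eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be an odd prime power, $f\in\f_q[X,Y]$ and $g\in\f_q[X,Y,Z]$. In the bipartite graph $G_q(f,g)$, a point $(x_1,x_2,x_3)$ and a line $[y_1,y_2,y_3]$ are adjacent when $x_2+y_2=f(x_1,y_1)$ and $x_3+y_3=g(x_1,y_1,x_2)$. Ustimenko proposed to obtain a new generalized quadrangle of odd order by completing such a graph of girth eight. Hou, Lappano and Lazebnik showed that monomials in $X$ and $Y$ give only the classical graph.

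We prove that a generalized quadrangle of odd prime order $p$ is the symplectic quadrangle $W(p)$ as soon as it has one center of symmetry whose projective plane is Desarguesian. We deduce that no choice of $g$ makes $G_p(XY,g)$ the affine part of a nonclassical quadrangle. In the other direction, for every odd $q$ we construct $(q-1)/2$ pairwise nonisomorphic graphs $G_q(f,g)$ of girth eight, none of which is the classical one.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple, and the {\it girth} of a graph is the least length of a cycle in it. A {\it generalized quadrangle of order $q$} is a $(q+1)$-regular bipartite graph with diameter four and girth eight. We call the vertices on its two sides points and lines, and we use the geometric language of Payne and Thas \cite{PT}. Thus there are no triangles, and a point off a line is collinear with exactly one point of that line. For odd $q$, the only known examples are the symplectic quadrangle $W(q)$ and its dual, which we call {\it classical}. Whether there are others is a long-standing problem.

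Fix a point $O$ on a line $L$ of a quadrangle of order $q$. The points not collinear with $O$ and the lines not meeting $L$ induce a $q$-regular graph with $2q^3$ vertices, called an {\it affine part} of the quadrangle.

For $f\in\f_q[X,Y]$ and $g\in\f_q[X,Y,Z]$, let $G_q(f,g)$ be the bipartite graph whose points $(x_1,x_2,x_3)$ and lines $[y_1,y_2,y_3]$ form two copies of $\f_q^3$, with adjacency given by
\[
x_2+y_2=f(x_1,y_1)\quad\text{and}\quad x_3+y_3=g(x_1,y_1,x_2).
\]
These are the graphs $B\Gamma_3$ of the survey of Lazebnik and Wang \cite{LW}. For odd $q$, every affine part of $W(q)$ is isomorphic to $\Gamma_3(q)=G_q(XY,XY^2)$; see \cite{HLL}. As recounted there, Ustimenko suggested looking for another graph of this form with girth eight and completing it to a new quadrangle. His plan raises two questions, one for each step.

\medskip
\noindent{\bf Problem A.} {\it Let $q$ be odd. Is every $G_q(f,g)$ of girth at least eight isomorphic to $\Gamma_3(q)$?}

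\medskip
\noindent{\bf Problem B.} {\it Let $q$ be odd, and let $G_q(f,g)$ be isomorphic to an affine part of a generalized quadrangle. Must that quadrangle be classical?}

\medskip

We answer Problem~A in the negative for every odd $q$. We answer Problem~B in the affirmative when $q$ is prime, $f=XY$, and $g$ is arbitrary. The second answer rests on our main result, a characterization of $W(p)$ which makes no reference to equations.

A point $O$ of a quadrangle of order $q$ is a {\it center of symmetry} if the collineations fixing every point collinear with $O$ form a group of order $q$. This is the largest possible order. Such a point carries a projective plane $\pi_O$ of order $q$; see Section~4. The main result says that for an odd prime $q$, one center of symmetry with a Desarguesian plane determines the whole quadrangle.

Section~2 describes earlier work and lists our results. In Section~3 we use power sums to classify the triangle-free voltages on $\AG(2,p)$, and in Section~4 we deduce the characterization of $W(p)$. Section~5 collects facts about affine parts. Problems~B and A are treated in Sections~6 and 7, respectively.

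We use two standard facts without comment. For $i\ge0$, the sum $\sum_{t\in\f_p}t^i$ is $-1$ if $i$ is a positive multiple of $p-1$, and is $0$ otherwise. Every function $\f_p^n\to\f_p$ is represented by a unique {\it reduced} polynomial, that is, one of degree at most $p-1$ in each variable.

\section{The Problems: Prior Status and New Contributions}

\subsection{Prior Status of Problem~A}\

Most earlier results concern the case $g\in\f_q[X,Y]$. Dmytrenko, Lazebnik and Williford \cite{DLW} reduced the case of two monomials to $f=XY$. After further work of Kronenthal \cite{Kro}, Hou, Lappano and Lazebnik \cite{HLL} proved that all monomial graphs of girth eight are isomorphic to $\Gamma_3(q)$. Hou \cite{Hou} later gave another route to this theorem.

Kronenthal, Lazebnik and Williford \cite{KL,KLW} treated the case in which one of the two polynomials is a monomial. Xu, Cheng and Tang \cite{XCT} allowed it to be a product of univariate polynomials. These results hold over algebraically closed fields of characteristic zero, and over finite extensions of $\f_q$ chosen according to the degrees. They do not apply to arbitrary functions on a given finite field.

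Problem~A is posed in \cite{LW}. Lazebnik and Taranchuk \cite{LT} record that no example other than $\Gamma_3(q)$ was known even when $g$ involves $Z$, and they propose searching among such $g$.

\subsection{Prior Status of Problem~B and of Centers of Symmetry}\

The known characterizations of $W(q)$ by symmetries assume more than one center, or a larger group. A quadrangle of order $q$ with two noncollinear centers of symmetry is $W(q)$, by Kantor \cite{Kan} and K.~Thas \cite{KT}. A quadrangle of prime order $p$ with an elation group, which has order $p^3$, is classical, by Bloemen, J.~A.~Thas and Van Maldeghem \cite{BTV}. For a single center, De Bruyn \cite{DB5} settled the order $5$. The closest analogue of our theorem concerns {\it antiregular} points: a quadrangle with such a point and a Desarguesian associated affine plane is the dual of $W(q)$ \cite[5.2.7]{PT}.

It is known that a quadrangle with a center of symmetry is described by a voltage on an affine plane; see De Soete \cite{DS} and De Bruyn \cite{DB}. Fickus, Jasper, Mixon, Peterson and Watson \cite{FJMPW} studied the associated complex matrices. Our contribution is to determine these voltages when the plane is $\AG(2,p)$.

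\subsection{Contributions of the Present Paper}\

\begin{itemize}
\item A generalized quadrangle of odd prime order $p$ with a center of symmetry $O$ such that $\pi_O$ is Desarguesian is isomorphic to $W(p)$ (Theorem~\ref{T4.2}). For $p=7$, no hypothesis on $\pi_O$ is needed (Corollary~\ref{C4.3}).
\item Problem~B has an affirmative answer for $G_p(XY,g)$, for every prime $p\ge5$ and every $g$ (Theorem~\ref{T6.4}). Nothing is assumed about how the graph is placed in the quadrangle.
\item Problem~A has a negative answer for every odd prime power $q$ (Theorem~\ref{T7.1}).
\end{itemize}

\section{Power Sums and Voltages on $\AG(2,p)$}

In this section $p$ is an odd prime and $V=\f_p^2$. A {\it voltage} is a function $v$ from the incident point-line pairs of $\AG(2,p)$ to $\f_p$. For distinct points $A,B$ with joining line $AB$, put $\delta(A,B)=v(A,AB)-v(B,AB)$. Also put $\delta(A,A)=0$ and
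\[
\tau(A,B,C)=\delta(A,B)+\delta(B,C)+\delta(C,A).
\]
The function $\tau$ is alternating and vanishes on collinear triples. For every point $Q$,
\begin{equation}\label{3.1}
\tau(A,B,C)=\tau(Q,A,B)+\tau(Q,B,C)+\tau(Q,C,A).
\end{equation}
We call $v$ {\it triangle-free} if $\tau(A,B,C)\ne0$ for all noncollinear $A,B,C$.

\begin{lem}\label{L3.1}
Let $v$ be triangle-free, let $\ell$ be a line, and let $A\notin\ell$ and $B\in\ell$. Then $C\mapsto\tau(A,B,C)$ is a bijection from $\ell$ to $\f_p$.
\end{lem}

\begin{proof}
Let $C,C'\in\ell$ be distinct. Applying \eqref{3.1} to $B,C,C'$ with $Q=A$ gives $\tau(A,B,C')-\tau(A,B,C)=\tau(A,C,C')\ne0$.
\end{proof}

The next lemma is a known property of the code of $\AG(2,p)$; see \cite{AK}.

\begin{lem}\label{L3.2}
If $\varphi:V\to\f_p$ has sum zero on every line, then its reduced polynomial has total degree at most $p-2$.
\end{lem}

\begin{proof}
For $a\in\f_p$ and $k\ge0$, summing line by line gives $\sum_{X\in V}\varphi(X)(X_1+aX_2)^k=0$. When $k\le p-1$, the forms $(X_1+aX_2)^k$ span all forms of degree $k$. Hence $\sum_X\varphi(X)\mu(X)=0$ for every monomial $\mu$ of degree at most $p-1$.

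Let $cX_1^iX_2^j$ be a nonzero term of $\varphi$ of greatest total degree. If $i+j\ge p-1$, we may take $\mu=X_1^{p-1-i}X_2^{p-1-j}$. The sum is then $c$, a contradiction.
\end{proof}

For $K\in\f_p[X_1,X_2]$ of degree at most $p-3$, define the polynomial
\[
I_K(A,B,C)=\iint_{s,t\ge0,\ s+t\le1}K\bigl((1-s-t)A+sB+tC\bigr)\,ds\,dt
\]
in the coordinates of $A,B,C$. The integral is formal and is evaluated by the rule
\begin{equation}\label{3.2}
\iint(1-s-t)^as^bt^c\,ds\,dt=\frac{a!\,b!\,c!}{(a+b+c+2)!}.
\end{equation}
The denominators that occur are prime to $p$.

\begin{lem}\label{L3.3}
If $v$ is triangle-free, then there is a polynomial $K$ of degree at most $p-3$ such that
\begin{equation}\label{3.3}
\tau(A,B,C)=\det(B-A,\,C-A)\,I_K(A,B,C)\quad\text{for all}\ A,B,C\in V.
\end{equation}
\end{lem}

\begin{proof}
Let $U(A,B)$ be the reduced polynomial, in four variables, of the function $\tau(0,A,B)$. Then $U(A,B)=-U(B,A)$ and $U(0,B)=0$ as polynomials. By \eqref{3.1},
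\begin{equation}\label{3.4}
\tau(A,B,C)=U(A,B)+U(B,C)+U(C,A).
\end{equation}

$1^\circ$ We first bound the degree of $U$. Let $\ell$ be a line and $B\in\ell$. For every point $A$ we have $\sum_{C\in\ell}\tau(A,B,C)=0$. This follows from Lemma~\ref{L3.1} if $A\notin\ell$, and it is trivial if $A\in\ell$. By \eqref{3.4},
\[
\sum_{C\in\ell}U(A,C)=\sum_{C\in\ell}U(B,C).
\]
So the left side does not depend on $A$, and the choice $A=0$ shows that it is zero. By Lemma~\ref{L3.2}, $U(A,B)$ has total degree at most $p-2$ in the coordinates of $B$. By antisymmetry, the same holds for the coordinates of $A$.

\medskip
$2^\circ$ We next show that $U$ is a line integral. Put $H=U(A+sD,A+tD)$. This is a polynomial in $A,D,s,t$ of degree at most $p-2$ in each of $s$ and $t$. For $A,D\in V$ and $s,t\in\f_p$, the vanishing of $\tau$ on collinear triples gives
\[
H=U(A,A+tD)-U(A,A+sD).
\]
For fixed $A,D\in V$, this is therefore an identity in $\f_p[s,t]$, and $\partial_s\partial_tH=0$. Consider
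\[
E(A,B)=\sum_{i,j=1}^2(B_i-A_i)(B_j-A_j)\frac{\partial^2U}{\partial A_i\,\partial B_j}(A,B).
\]
By the chain rule,
\begin{equation}\label{3.5}
E(A+sD,A+tD)=(t-s)^2\,\partial_s\partial_tH.
\end{equation}
Taking $(s,t)=(0,1)$ shows that $E$ vanishes on $V\times V$. By $1^\circ$, $E$ has degree at most $p-1$ in $A$ and in $B$, so $E$ is the zero polynomial. Now \eqref{3.5} gives $\partial_s\partial_tH=0$ with $A$ and $D$ regarded as indeterminates.

Since its degree in $s$ is less than $p$, the polynomial $\partial_tH$ does not involve $s$. Comparing the substitutions $s=0$ and $s=t$, we obtain
\begin{equation}\label{3.6}
\partial_tU(A,A+tD)=D_1\,\omega_1(A+tD)+D_2\,\omega_2(A+tD),
\end{equation}
where $\omega_j(X)=(\partial U/\partial B_j)(X,X)$.

Setting $A=0$ and $t=1$ in \eqref{3.6} gives $D_1\omega_1(D)+D_2\omega_2(D)=0$. Thus $\omega_1=-X_2F$ and $\omega_2=X_1F$ for some polynomial $F$, and the right side of \eqref{3.6} is $\det(A,D)F(A+tD)$. The left side has degree at most $p-3$ in $t$, so $\deg F\le p-3$. Since $U(A,A)=0$, formal integration yields
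\begin{equation}\label{3.7}
U(A,B)=\det(A,B)\int_0^1F\bigl(A+t(B-A)\bigr)\,dt.
\end{equation}

$3^\circ$ Let $F_i$ be the homogeneous part of $F$ of degree $i$, and put $K=\sum_i(i+2)F_i$. Over the reals, the right side of \eqref{3.7} is the integral of $F\cdot(X_1\,dX_2-X_2\,dX_1)$ along the segment from $A$ to $B$. The exterior derivative of this form is $K\,dX_1\wedge dX_2$. By Green's theorem, the sum of the three integrals around the triangle $ABC$ is $\det(B-A,C-A)\,I_K(A,B,C)$.

For each monomial $F$ of degree at most $p-3$, this is a polynomial identity in $A,B,C$ whose coefficients are rational with denominators prime to $p$. It therefore holds modulo $p$. Now \eqref{3.3} follows by linearity from \eqref{3.4} and \eqref{3.7}.
\end{proof}

\begin{thm}\label{T3.4}
If $v$ is a triangle-free voltage on $\AG(2,p)$, then there is $c\in\f_p^*$ such that $\tau(A,B,C)=c\det(B-A,C-A)$ for all $A,B,C$.
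\end{thm}

\begin{proof}
Take $K$ as in Lemma~\ref{L3.3}. It is nonzero, and we must show that it is constant. Assume that $\kappa=\deg K\ge1$, and set
\[
n=\kappa+1,\qquad k=\Bigl\lceil\frac{p-1}n\Bigr\rceil,\qquad j=nk-(p-1).
\]
Then $2\le n\le p-2$, $2\le k\le p-2$ and $0\le j\le n-1$. Since $(n-1)(p-2-n)\ge0$, we also have
\begin{equation}\label{3.8}
j+k-1\le n+\frac{p-2}n-1\le p-2.
\end{equation}

Let $K_\kappa$ be the leading form of $K$. As $\kappa<p$, there is $D\in V$ with $K_\kappa(D)\ne0$. Fix such a $D$ and put
\[
R(A,B,T)=T\cdot I_K(A,B,B+TD).
\]
This polynomial has total degree at most $n$ in $A,B,T$. Let $S(A,B)$ be the coefficient of $T^{p-1}$ in $R^k$. Then $\deg S\le j\le p-3$.

By \eqref{3.3}, $\tau(A,B,B+tD)=\det(B-A,D)\,R(A,B,t)$. Hence, by Lemma~\ref{L3.1}, $R(A,B,T)$ is a permutation polynomial in $T$ whenever $A,B\in V$ and $\det(B-A,D)\ne0$. For such $A,B$, using $1\le k\le p-2$ and $nk<2(p-1)$, we get
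\[
0=\sum_{t\in\f_p}R(A,B,t)^k=-S(A,B).
\]
Thus $\det(B-A,D)\,S(A,B)$ vanishes on all of $V\times V$. Its degree is at most $p-2$, so $S$ is the zero polynomial.

We may therefore evaluate $S$ on degenerate triangles, about which Lemma~\ref{L3.1} says nothing. The homogeneous part of $S$ of degree $j$ is the coefficient of $T^{p-1}$ in the $k$th power of $T\cdot I_{K_\kappa}(A,B,B+TD)$. At $A=D$ and $B=0$, formula \eqref{3.2} gives
\[
T\cdot I_{K_\kappa}(D,0,TD)=K_\kappa(D)\,T\iint\bigl((1-s-t)+tT\bigr)^\kappa ds\,dt
=\frac{K_\kappa(D)}{n(n+1)}\,(T+T^2+\cdots+T^n).
\]
Consequently, the coefficient of $T^{nk-j}$ in $(T+\cdots+T^n)^k$ is zero in $\f_p$. By symmetry, it equals the coefficient of $T^j$ in $(1+T+\cdots+T^{n-1})^k$. Since $j\le n-1$, the latter is $\binom{j+k-1}{k-1}$. By \eqref{3.8}, this binomial coefficient is not divisible by $p$, a contradiction.
\end{proof}

\section{Quadrangles with a Center of Symmetry}

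We recall some facts from \cite[1.3.1 and 8.1]{PT}. Let $O$ be a center of symmetry of a quadrangle of order $q$. Let $O^\perp$ be the set of points collinear with $O$, including $O$ itself. The group $Z$ of symmetries about $O$ acts semiregularly on the $q^3$ points outside $O^\perp$.

For $u\notin O^\perp$, the {\it trace} of $u$ is the set of points of $O^\perp$ collinear with $u$. The set $O^\perp$, with the traces and the lines through $O$ as its lines, is a projective plane $\pi_O$ of order $q$. In $W(q)$, every point $O$ is a center of symmetry, and $\pi_O$ is a plane of $\PG(3,q)$. The notion dual to a center is an {\it axis of symmetry}.

Given a voltage $v$ on $\AG(2,p)$, define an incidence structure $\mathcal S(v)$ as follows.
\begin{itemize}
\item Its points are the pairs $(A,c)\in V\times\f_p$, the lines $\ell$ of $\AG(2,p)$, and a symbol $O$.
\item Its lines are the pairs $[\ell,d]$ with $d\in\f_p$, and the parallel classes of $\AG(2,p)$.
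\item The point $(A,c)$ lies on $[\ell,d]$ when $A\in\ell$ and $c+d=v(A,\ell)$. The point $\ell$ lies on all the $[\ell,d]$ and on its own parallel class. The point $O$ lies on all parallel classes.
\end{itemize}
The following lemma is a form of the description in \cite{DS,DB}.

\begin{lem}\label{L4.1}
Let $\mathcal Q$ be a quadrangle of odd prime order $p$ with a center of symmetry $O$ such that $\pi_O$ is Desarguesian. Then $\mathcal Q\cong\mathcal S(v)$ for a triangle-free voltage $v$.
\end{lem}

\begin{proof}
The group $Z$ has $p^2$ orbits on the points outside $O^\perp$. Points in one orbit have the same trace, and there are $p^2$ traces. So the orbits correspond bijectively to the traces.

Let $r\in O^\perp\setminus\{O\}$, and let $\lambda\ne Or$ be a line through $r$. Suppose that a nontrivial symmetry fixes $\lambda$. It moves a point $u\ne r$ of $\lambda$ to another point of $\lambda$ with the same trace. Any point other than $r$ in that trace is then collinear with two points of $\lambda$, which is impossible. Hence $Z$ is regular on the $p$ lines through $r$ other than $Or$.

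Dualize $\pi_O$ and delete the line corresponding to $O$. The result is $\AG(2,p)$. Its points are the $Z$-orbits on the points outside $O^\perp$. Its lines are the points $r\in O^\perp\setminus\{O\}$, which correspond to the $Z$-orbits on the lines not through $O$. Its parallel classes are the lines through $O$.

Label each orbit by $\f_p$, so that a fixed generator of $Z$ adds $1$ to the label of a point and subtracts $1$ from the label of a line. Between a point orbit $A$ and a line orbit $\ell$ with $A\in\ell$, incidence is a $Z$-invariant perfect matching. It therefore has the form $c+d=v(A,\ell)$, and $\mathcal Q\cong\mathcal S(v)$. Finally, a triangle of $\AG(2,p)$ with $\tau=0$ would lift to a triangle of $\mathcal Q$.
\end{proof}

\begin{thm}\label{T4.2}
A generalized quadrangle of odd prime order $p$ with a center of symmetry $O$ such that $\pi_O$ is Desarguesian is isomorphic to $W(p)$.
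\end{thm}

\begin{proof}
By Lemma~\ref{L4.1}, the given quadrangle and $W(p)$ are isomorphic to $\mathcal S(v)$ and $\mathcal S(v')$, where $v$ and $v'$ are triangle-free. Multiplying a voltage by a nonzero constant does not change the isomorphism type. So by Theorem~\ref{T3.4} we may assume that $v$ and $v'$ have the same function $\tau$.

For the voltage $v-v'$ we then have $\tau=0$, so its function $\delta$ satisfies $\delta(A,B)=\alpha(A)-\alpha(B)$, where $\alpha(A)=\delta(A,0)$. Thus $(v-v')(A,\ell)-\alpha(A)$ takes a constant value $\beta(\ell)$ on each line $\ell$. The maps $(A,c)\mapsto(A,c-\alpha(A))$ and $[\ell,d]\mapsto[\ell,d-\beta(\ell)]$ define an isomorphism from $\mathcal S(v)$ to $\mathcal S(v')$.
\end{proof}

The projective plane of order $7$ is unique \cite{Hall}, so we obtain the following.

\begin{cor}\label{C4.3}
A generalized quadrangle of order $7$ with a center of symmetry is isomorphic to $W(7)$.
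\end{cor}

\begin{rmk}\label{R4.4}
For any oval $\mathcal O$ of $\PG(2,q)$, the Tits quadrangle $T_2(\mathcal O)$ has an axis of symmetry whose plane is Desarguesian. It is dual to $W(q)$ only if $\mathcal O$ is a conic \cite[3.2.1 and 3.2.2]{PT}. Thus Theorem~\ref{T4.2} contains Segre's theorem on ovals for prime order, and its analogue for $q=2^e$ is false when $e\ge3$.
\end{rmk}

\section{Facts about Affine Parts}

Let $\Gamma$ be the affine part of a quadrangle $\mathcal Q$ of order $q$ with respect to a point $O$ on a line $L$. An {\it outer line} is a line meeting $L$ and not containing $O$. An {\it outer point} is a point collinear with $O$ and not on $L$. There are $q^2$ of each.

Each point of $\Gamma$ lies on one outer line and on $q$ lines of $\Gamma$. Each outer line consists of one point of $L$ and $q$ points of $\Gamma$. The dual statements also hold. We call two distinct lines of $\Gamma$ {\it mates} if they contain the same outer point.

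\begin{lem}\label{L5.1}
\begin{itemize}
\item[(i)] An outer point is collinear with exactly one point of each outer line. This point and the joining line belong to $\Gamma$.
\item[(ii)] For a nonincident point $u$ and line $\lambda$ of $\Gamma$, exactly one of the following holds: $u$ and $\lambda$ are at distance $3$ in $\Gamma$; $\lambda$ meets the outer line of $u$; $\lambda$ is a mate of a line through $u$.
\end{itemize}
\end{lem}

\begin{proof}
(i) An outer point $r$ lies on no outer line, and $O$ is the only point of $L$ collinear with $r$. So the unique point of a given outer line collinear with $r$ belongs to $\Gamma$. The joining line differs from that outer line, so it belongs to $\Gamma$ too.

(ii) Consider the unique path $u,\mu,t,\lambda$ in $\mathcal Q$. Either $\mu$ and $t$ both belong to $\Gamma$, or $\mu$ is the outer line of $u$, or $t$ is the outer point of $\lambda$. These cases exclude one another.
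\end{proof}

\begin{lem}\label{L5.2}
Let $N$ be the point-line incidence matrix of $\Gamma$. On the orthogonal complement of the all-one vector, every eigenvalue of $NN^T$ is $0$, $q$ or $2q$.
\end{lem}

\begin{proof}
Let $E$ be the $0$-$1$ matrix of the equivalence relation of having the same outer line, and define $E'$ dually. Put $M=NN^T$, and let $J$ be the all-one matrix. Then $E^2=qE$ and $E'^2=qE'$. By Lemma~\ref{L5.1}(i), $ENE'=J$. Moreover,
\begin{equation}\label{5.1}
(2qI-M)N=EN+NE'-J.
\end{equation}
Indeed, at a nonincident pair this is Lemma~\ref{L5.1}(ii), and at an incident pair both sides equal $1$.

Multiplying \eqref{5.1} by $E$ on the left, or by $E'$ on the right, gives
\[
EN(N^TN-qI)=(q-1)J=(M-qI)NE'.
\]
Now multiply \eqref{5.1} by $M-qI$ on the left and by $(N^TN-qI)N^T$ on the right. It follows that $M(M-qI)^2(2qI-M)$ is a multiple of $J$, which proves the claim.
\end{proof}

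\begin{lem}\label{L5.3}
Let $\mathcal R$ be a set of $q$ nonvertical lines of $\AG(2,q)$ that are neither all parallel nor all concurrent. Then there are at least $2q-2$ points that do not lie on exactly one line of $\mathcal R$.
\end{lem}

\begin{proof}
Call a point {\it multiple} if it lies on at least two lines of $\mathcal R$. On each vertical line, the multiplicities of the points add up to $q$. So the number of points in question equals the sum of the multiplicities of the multiple points.

Every line of $\mathcal R$ contains a multiple point. If each contains two, the sum is at least $2q$. Otherwise some $\ell\in\mathcal R$ contains just one, say $P$. Then $\mathcal R\setminus\{\ell\}$ consists of $i\ge1$ lines parallel to $\ell$ and $j\ge1$ lines through $P$, where $i+j=q-1$. These two families meet in $ij$ multiple points different from $P$. Hence the sum is at least $2ij+2\ge2q-2$.
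\end{proof}

\section{Problem~B for $f=XY$ and Prime Order}

In this section $p\ge5$ is prime. Let $\mathcal B$ be the structure with points $P=(x,z)$ and lines $\ell=[y,w]$, in which $P\in\ell$ means $z+w=xy$. It is $\AG(2,p)$ without its vertical lines, and it is self-dual.

The graph $\Gamma=G_p(XY,g)$ has points $(P,c)$ and lines $[\ell,d]$. They are incident when $P\in\ell$ and $c+d=v(P,\ell)$, where $v(P,\ell)=g(x,y,z)$ is an arbitrary function on the incident pairs of $\mathcal B$. Adding a function of $P$ and a function of $\ell$ to $v$ only relabels the vertices. A {\it fiber} is the set of $p$ vertices over one point or one line of $\mathcal B$. The map $\theta$ defined by $(P,c)\mapsto(P,c+1)$ and $[\ell,d]\mapsto[\ell,d-1]$ is an automorphism of $\Gamma$.

{\it From now on, assume that $\Gamma$ is the affine part of a quadrangle $\mathcal Q$ with respect to $O$ and $L$.} We do not know in advance that $\theta$ extends to $\mathcal Q$. Most of the work lies in showing that, up to duality, it extends to a symmetry with axis $L$.

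Let $P\notin\ell$. There are $p-1$ paths $P,\mu,t,\ell$ in $\mathcal B$. Their lifts join $(P,c)$ to the lines $[\ell,d]$ with
\begin{equation}\label{6.1}
c+d=v(P,\mu)-v(t,\mu)+v(t,\ell).
\end{equation}
Since $\Gamma$ has no cycle of length less than eight, these $p-1$ values are distinct. Let $m(P,\ell)$ be the remaining element of $\f_p$. For $P\in\ell$, put $m(P,\ell)=v(P,\ell)$.

\begin{lem}\label{L6.1}
If $P,P'$ lie on one vertical line and $\ell,\ell'$ are parallel, then
\[
m(P,\ell)-m(P',\ell)-m(P,\ell')+m(P',\ell')=0.
\]
\end{lem}

\begin{proof}
We compare a rank in characteristic $0$ with a rank in characteristic $p$. Let $\zeta=e^{2\pi i/p}$. Let $N_\zeta$, $N_0$ and $N_1$ be the matrices, indexed by the points and lines of $\mathcal B$, whose entries at an incident pair are $\zeta^{v(P,\ell)}$, $1$ and $v(P,\ell)$, respectively, and whose other entries are zero. We regard $N_0$ and $N_1$ as matrices over $\f_p$.

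\medskip
$1^\circ$ On the functions of the form $(P,c)\mapsto\zeta^{-c}\varphi(P)$, the operator $NN^T$ of Lemma~\ref{L5.2} acts as $N_\zeta N_\zeta^*$. So the latter matrix has only the eigenvalues $0$, $p$ and $2p$. Let $n_1$ and $n_2$ be the multiplicities of $p$ and $2p$.

Each row of $N_\zeta N_\zeta^*$ has diagonal entry $p$ and exactly $p(p-1)$ other nonzero entries, all of modulus $1$. The traces of this matrix and of its square give $n_1+2n_2=p^2$ and $n_1+4n_2=2p^2-p$. Thus $N_\zeta$ has rank $n_1+n_2=p(p+1)/2$.

\medskip
$2^\circ$ Over $\f_p$, the indicator functions of the $p+1$ lines of $\AG(2,p)$ through a point add up to the constant $1$. So do those of a parallel class. Hence a function with sum zero on all lines of $\mathcal B$ also has sum zero on the vertical lines. By Lemma~\ref{L3.2}, such functions form a space of dimension at most $p(p-1)/2$. Thus $N_0$ has rank at least $p(p+1)/2$.

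\medskip
$3^\circ$ We work over the localization of $\mathbb Z[\zeta]$ at the prime $\varpi=\zeta-1$. This is a discrete valuation ring, and its quotient by $\varpi^2$ is $\f_p[\varpi]/(\varpi^2)$. We have $N_\zeta\equiv N_0+\varpi N_1\pmod{\varpi^2}$.

By $1^\circ$ and $2^\circ$, the rank of $N_\zeta$ does not drop modulo $\varpi$, so all its nonzero invariant factors are units. Therefore each $b$ with $N_0b=0$ lifts to a vector in the kernel of $N_\zeta$. Write this lift as $b+\varpi b'$ modulo $\varpi^2$. Then $N_0b'+N_1b=0$, and so
\begin{equation}\label{6.2}
a^TN_1b=0\quad\text{whenever}\quad a^TN_0=0\ \text{and}\ N_0b=0.
\end{equation}

Let $a$ be the difference of the indicator functions of $\ell$ and $\ell'$. Let $b$ be the difference of the indicator functions of the sets of lines of $\mathcal B$ through $P$ and through $P'$. These satisfy the hypotheses of \eqref{6.2}. We conclude that the asserted identity holds with $m$ replaced by
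\[
\sigma(P,\ell)=\sum_{t\in\ell,\ P\in\mu,\ t\in\mu}v(t,\mu).
\]

Finally, for $P=(x,z)$ we have
\[
m(P,\ell)=\sigma(P,\ell)-\sum_{\substack{\mu\ni P\\ \mu\ \text{not parallel to}\ \ell}}v(P,\mu)-\sum_{\substack{t=(x',z')\in\ell\\ x'\ne x}}v(t,\ell).
\]
For $P\notin\ell$, this holds because $m(P,\ell)$ and the values \eqref{6.1} add up to $0$. For $P\in\ell$, it is immediate. The first sum on the right is unchanged when $\ell$ is replaced by $\ell'$, and the second is unchanged when $P$ is replaced by $P'$. The lemma follows.
\end{proof}

Call a point fiber {\it straight} if it lies on an outer line. Call a line fiber {\it straight} if its lines share an outer point. For an outer point $r$, let $\mathcal R_r$ be the image in $\mathcal B$ of the set of lines of $\Gamma$ through $r$. A {\it pencil} is the set of $p$ lines of $\mathcal B$ through one point.

\begin{lem}\label{L6.2}
After interchanging points and lines if necessary, the following hold. Mates lie in different fibers, and $\theta$ maps mates to mates. Moreover, either
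\begin{itemize}
\item[(a)] every point fiber is straight and every $\mathcal R_r$ is a parallel class, or
\item[(b)] the sets $\mathcal R_r$ are the pencils at the points of one vertical line.
\end{itemize}
\end{lem}

\begin{proof}
$1^\circ$ Let $u,u'$ be points of one fiber that lie on different outer lines. As $\mathcal B$ has no $4$-cycles, every line of $\Gamma$ through $u'$ is at distance greater than $3$ from $u$. At most one of these lines meets the outer line of $u$. By Lemma~\ref{L5.1}(ii), at least $p-1$ of them are mates of lines through $u$.

It follows that in a fiber which is not straight, all the points lie on different outer lines. Otherwise the fiber would contain distinct points $u_1,u_2$ on one outer line and a point $u'$ off it. Each $u_i$ would be collinear with at least $p-1$ of the $p$ outer points on the lines through $u'$. Some outer point would then be collinear with both, contrary to Lemma~\ref{L5.1}(i).

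\medskip
$2^\circ$ A straight point fiber and a straight line fiber cannot both exist. Indeed, by Lemma~\ref{L5.1}(i) some line of the second would contain a point of the first. Applying the powers of $\theta$, we would find an outer point collinear with all $p$ points of $\Gamma$ on an outer line.

By duality, we may assume that no line fiber is straight. The dual of $1^\circ$ then shows that mates lie in different fibers. In particular, $|\mathcal R_r|=p$.

\medskip
$3^\circ$ Let $\mathcal X$ be the set of points of $\mathcal B$ whose fibers are not straight. By $1^\circ$, for each $P\in\mathcal X$ there are at least $p(p-1)^2$ ordered pairs of mates whose images meet at $P$. There are $p^3(p-1)$ ordered pairs of mates in all. Hence $|\mathcal X|\le p^2/(p-1)$, that is, $|\mathcal X|\le p+1$.

By Lemma~\ref{L5.1}(i), every point outside $\mathcal X$ lies on exactly one line of each $\mathcal R_r$. Since $2p-2>p+1$, Lemma~\ref{L5.3} shows that each $\mathcal R_r$ is a parallel class or a pencil.

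Every point of $\mathcal X$ is the center of such a pencil. Conversely, if $\mathcal R_r$ is a pencil, then the whole vertical line through its center lies in $\mathcal X$. So there are two possibilities. Either $\mathcal X$ is empty and all the $\mathcal R_r$ are parallel classes, or $\mathcal X$ is one vertical line and is the set of centers of the pencils.

\medskip
$4^\circ$ Let $\lambda,\lambda'$ be mates. Choose two points $u_1,u_2$ of $\lambda$ lying over points $P_1,P_2\notin\mathcal X$. The image of $\lambda'$ contains neither $P_1$ nor $P_2$. By Lemma~\ref{L5.1}(ii), $\lambda'$ is at distance greater than $3$ from $u_i$ in $\Gamma$.

Therefore $\theta\lambda'$ is at distance greater than $3$ from $\theta u_i$. It does not meet the outer line of $\theta u_i$, whose points in $\Gamma$ form the fiber over $P_i$. By Lemma~\ref{L5.1}(ii) again, the outer point of $\theta\lambda'$ is collinear with both $\theta u_1$ and $\theta u_2$. So it lies on $\theta\lambda$, and $\theta$ maps mates to mates.

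Consequently, two sets $\mathcal R_r$ are equal or disjoint. A pencil meets every parallel class, so (a) or (b) holds.
\end{proof}

\begin{lem}\label{L6.3}
Case {\rm(b)} of Lemma~\ref{L6.2} does not occur.
\end{lem}

\begin{proof}
Assume that it does. By the substitution $x\mapsto x-x_0$, $w\mapsto w-x_0y$, we may take the vertical line to be $x=0$. The pencils are then the sets $\{[y,w]:y\in\f_p\}$. Since $\theta$ maps mates to mates, we may relabel the lines of $\Gamma$ so that mates have the same label $d$.

\medskip
$1^\circ$ Let $P=(x,z)$ with $x\ne0$, let $\ell=[y,w]$, and let $\ell'=[y',w]$ be the line through $P$ in the same pencil as $\ell$. If $\ell\ne\ell'$, then $[\ell,v(P,\ell')-c]$ is a mate of a line through $(P,c)$. Thus $m(P,\ell)=v(P,\ell')$, and this also holds when $\ell=\ell'$. In particular, $m(P,\ell)$ does not depend on $y$.

By Lemma~\ref{L6.1}, $m(P,\ell)$ is now the sum of a function of $(x,w)$ and a function of $P$. We remove the second summand by relabeling the points of $\Gamma$. With $\xi=1/x$, we obtain a function $h$ on $\f_p^*\times\f_p$ such that, for $x\ne0$,
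\[
m\bigl((x,z),[y,w]\bigr)=h(\xi,w),\qquad v\bigl((x,z),[y,w]\bigr)=h(\xi,w),
\]
the second equality holding for incident pairs.

\medskip
$2^\circ$ Apply \eqref{6.1} to $P=(1/\xi,-w)$ and $\ell=[a,w]$, where $a\ne0$. The lines through $P$ are the lines $\mu=[\xi(w'-w),w']$.

For $w'=w$ we have $t=(0,-w)$. The value \eqref{6.1} is then $h(\xi,w)+\epsilon(a,w)$, where
\[
\epsilon(a,w)=v\bigl((0,-w),[a,w]\bigr)-v\bigl((0,-w),[0,w]\bigr).
\]
The other $p-2$ points $t$ have first coordinate $1/\xi'$ with $\xi'\ne0,\xi$, and they correspond to $w'=w+a/(\xi-\xi')$. They give the values $h(\xi,w)+\Delta(\xi')$, where
\[
\Delta(\xi')=h(\xi,w')-h(\xi,w)-h(\xi',w')+h(\xi',w).
\]
Together with $m(P,\ell)=h(\xi,w)$, these values exhaust $\f_p$. Hence the $\Delta(\xi')$ are distinct, and $\sum_{\xi'}\Delta(\xi')=-\epsilon(a,w)$ does not depend on $\xi$.

\medskip
$3^\circ$ Regard $h(\xi,w)$ as a reduced polynomial in $w$, and write $h(\xi,w+s)=\sum_js^jh_j(\xi,w)$. Comparing coefficients of $a^j$ in $2^\circ$, we see that for each $w$ and each $1\le j\le p-1$, the sum
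\begin{equation}\label{6.3}
\sum_{\xi'\ne0,\xi}\frac{h_j(\xi,w)-h_j(\xi',w)}{(\xi-\xi')^j}
\end{equation}
does not depend on $\xi\in\f_p^*$.

For $1\le i\le p-2$,
\[
\sum_{\xi'\ne0,\xi}\frac{\xi^i-\xi'^{\,i}}{\xi-\xi'}=-(i+1)\,\xi^{i-1}.
\]
Expanding $h_1$ in the basis $1,\xi,\dots,\xi^{p-2}$ and using \eqref{6.3} with $j=1$, we find that $h_1=\partial_wh$ has degree at most $1$ in $\xi$. Thus
\[
h(\xi,w)=\xi H(w)+H_0(w)+H_1(\xi)
\]
for some reduced polynomials $H,H_0,H_1$.

For $j=2$, the sum \eqref{6.3} now equals $-H''(w)/(2\xi)$. So $H''=0$, and $H'$ is a constant. But then $\Delta(\xi')=aH'$ for all $\xi'$, whereas these $p-2$ values are distinct.
\end{proof}

\begin{thm}\label{T6.4}
Let $p\ge5$ be prime and let $g\in\f_p[X,Y,Z]$. If $G_p(XY,g)$ is isomorphic to an affine part of a generalized quadrangle $\mathcal Q$, then $\mathcal Q$ is classical and $G_p(XY,g)\cong\Gamma_3(p)$.
\end{thm}

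\begin{proof}
By Lemmas~\ref{L6.2} and \ref{L6.3}, we may assume that case (a) holds. Then $\theta$ fixes every outer line and permutes the outer points in cycles of length $p$.

Let $r$ be an outer point and $1\le i\le p-1$. The lines of $\Gamma$ through $r$ and through $\theta^ir$ lie over the same parallel class. Hence no point of $\Gamma$ is collinear with both $r$ and $\theta^ir$. Two noncollinear outer points have $p$ common neighbors in $\Gamma$, so $r$ and $\theta^ir$ are collinear. Their joining line contains $O$, since $\mathcal Q$ has no triangles.

Thus the cycles of $\theta$ on the outer points are the point sets, without $O$, of the lines through $O$ other than $L$. It follows that $\theta$ extends to a collineation of $\mathcal Q$ which fixes every line meeting $L$. So $L$ is an axis of symmetry.

The points of the plane $\pi_L$ other than $L$ are the outer lines and the remaining lines through $O$. They correspond to the points and the parallel classes of $\mathcal B$. The trace of a line $[\ell,d]$ consists of the points of $\ell$ and the parallel class of $\ell$. Hence $\pi_L\cong\PG(2,p)$, with $L$ corresponding to the vertical direction.

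By Theorem~\ref{T4.2}, the dual of $\mathcal Q$ is $W(p)$. Its affine parts are isomorphic to $\Gamma_3(p)$.
\end{proof}

The theorem also holds for $p=3$, because every quadrangle of order $3$ is classical \cite[Section~6.2]{PT}.

\section{A Negative Answer to Problem~A}

The graphs below are subgraphs of the linear representation of a conic, which is part of the dual of $W(q)$. Regular subgraphs of quadrangles have been studied in connection with cages; see G\'acs and H\'eger \cite{GH}. Here we exchange two parallel classes of lines within some of the planes that contain both. This can be done without changing the first defining equation.

\begin{thm}\label{T7.1}
Let $q$ be an odd prime power, let $n\in\f_q$ be a nonsquare, and let $T\subset\f_q$ have size $k$, where $0<k<q$. Let $f$ and $g$ be polynomials representing the functions
\[
f(x_1,y_1)=\frac{x_1y_1}{y_1^2-n},\qquad
g(x_1,y_1,x_2)=
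\begin{cases}
0&\text{if}\ y_1=0\ \text{and}\ x_2\in T,\\[1mm]
\dfrac{x_1}{y_1^2-n}&\text{otherwise}.
\end{cases}
\]
Then $G_q(f,g)$ has girth eight and is not an affine part of any generalized quadrangle. In particular, it is not isomorphic to $\Gamma_3(q)$. The values $k=1,\dots,(q-1)/2$ give pairwise nonisomorphic graphs.
\end{thm}

\begin{proof}
$1^\circ$ Put $D_y=(y^2-n,y,1)$ for $y\in\f_q$, and $D_\infty=(1,0,0)$. These vectors represent the points of a nondegenerate conic, so any three of them are linearly independent.

The neighborhoods of the vertices $[y_1,y_2,y_3]$ are distinct affine lines of $\f_q^3$. They are:
\begin{itemize}
\item all lines with direction $D_y$, where $y\in\f_q^*$;
\item the lines with direction $D_0$ in the planes $x_2=t$, where $t\notin T$;
\item the lines with direction $D_\infty$ in the planes $x_2=t$, where $t\in T$.
\end{itemize}
Two lines share at most one point, and the sides of a triangle would have three distinct, linearly dependent directions. So there are no cycles of length four or six. A parallelogram with directions $D_1$ and $D_{-1}$ gives a cycle of length eight.

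\medskip
$2^\circ$ Let $N$ be the incidence matrix. Let $A_y$ be the operator that averages a complex function on $\f_q^3$ along the lines with direction $D_y$. For $S\subset\f_q$, let $\chi_S$ denote multiplication by the indicator function of $x_2\in S$. Then
\[
\frac1q\,NN^T=\sum_{y\in\f_q^*}A_y+\chi_TA_\infty+\chi_{\f_q\setminus T}A_0.
\]

Fix a nontrivial additive character $\psi$ of $\f_q$. For $\alpha,\beta\in\f_q$, the space of functions $u(x_2)\psi(\alpha x_1+\beta x_3)$ is invariant under all these operators. We compute the eigenvalues on it.

Put $\gamma=\beta-n\alpha$. On this space, $A_\infty$ is the identity if $\alpha=0$ and is zero otherwise. Likewise $A_0$ is the identity if $\gamma=0$ and is zero otherwise. The operator $\sum_{y\in\f_q^*}A_y$ multiplies the function with $u(x_2)=\psi(sx_2)$ by the number of nonzero roots of $\alpha y^2+sy+\gamma$.

\medskip
{\bf Case 1.} If $\alpha\gamma\ne0$, then the eigenvalues of $NN^T$ lie in $\{0,q,2q\}$.

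\medskip
{\bf Case 2.} If $\alpha=\gamma=0$, then they are $q$ and $q^2$.

\medskip
{\bf Case 3.} Assume that exactly one of $\alpha$ and $\gamma$ is zero. There is one nonzero root if $s\ne0$, and there is none if $s=0$. So $NN^T$ acts on $u$ as $q(I-\Pi+\chi_S)$. Here $\Pi$ replaces $u$ by its mean, $S=T$ if $\alpha=0$, and $S=\f_q\setminus T$ if $\gamma=0$.

Functions with sum zero that are supported on $S$, or on its complement, have eigenvalue $2q$ or $q$, respectively. On the span of the indicator functions of $S$ and its complement, $\chi_S-\Pi$ has trace $0$ and determinant $|S|/q-1$. This gives the eigenvalues $q\pm\sqrt{q(q-|S|)}$.

\medskip
Hence the eigenvalues of $NN^T$ lying strictly between $q$ and $2q$ are exactly
\[
q+\sqrt{qk}\quad\text{and}\quad q+\sqrt{q(q-k)}.
\]
By Lemma~\ref{L5.2}, the graph is not an affine part. These eigenvalues are squares of eigenvalues of the adjacency matrix, so the isomorphism type of the graph determines $\{k,q-k\}$.
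\end{proof}

Several questions remain open. The examples of Theorem~\ref{T7.1} use the third variable of $g$, so they do not settle Problem~A for $g\in\f_q[X,Y]$. Theorem~\ref{T6.4} assumes a completion to a quadrangle, and we do not know whether girth eight alone suffices when $f=XY$. We also do not know whether Theorem~\ref{T4.2} extends to odd prime powers; the degree bound of Lemma~\ref{L3.2} is special to prime fields. By that theorem, a nonclassical quadrangle of odd prime order with a center of symmetry would yield a non-Desarguesian projective plane of prime order.

\end{document}
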